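\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\usepackage[unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Polish groups as ultraproducts of finite groups]{Every Polish group is a metric ultraproduct of finite groups}
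\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every Polish group with a compatible left-invariant metric is isometrically isomorphic to a metric ultraproduct of finite groups with left-invariant metrics. Doucha had proved that it embeds into one. The finite groups may be prescribed, provided that no law holds in infinitely many of them.

We also extend Doucha's universality theorem from separable groups to groups of density $\aleph_1$ and, if the ultrafilter may vary, to density continuum. Whether one ultrafilter suffices for density continuum is independent of ZFC.
\end{abstract}
\maketitle

\section*{Introduction}
Approximation of infinite groups by finite ones is usually measured by bi-invariant metrics, as in the definitions of sofic and weakly sofic groups (see \cite{Pe}, \cite{GlRi}). For topological groups this is very restrictive. Nikolov, Schneider and Thom proved in \cite{NST} that a connected Lie group embeds continuously into a metric ultraproduct of finite groups with bi-invariant metrics only if it is abelian. Left-invariant metrics behave differently. Doucha extended the ultraproduct construction to them in \cite{Do}, and built a sequence of finite groups whose metric ultraproduct contains an isometric copy of every separable topological group with left-invariant metric.

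Less is known about which groups are themselves limits of finite groups. Countable products of finite groups and connected abelian Lie groups are realized in \cite{NST}. Zilber \cite{Zi} recently obtained the compact simple Lie groups, using a related notion of local ultraproduct. We prove that Doucha's construction yields all Polish groups, and that there is almost complete freedom in the choice of the finite groups.

Call a sequence $(H_n)_n$ of groups \emph{lawless} if no non-trivial group word is a law in infinitely many $H_n$. Free groups are residually finite $p$-groups, so the symmetric groups, the alternating groups and the groups of unitriangular $n\times n$ matrices over $\mathbb{F}_p$ form lawless sequences. Throughout, ultrafilters are non-principal ultrafilters on $\Nat$.

\begin{thm}\label{main1}
Let $(H_n)_n$ be a lawless sequence of finite groups and let $G$ be a Polish group with a compatible left-invariant metric. Then there are left-invariant metrics on the groups $H_n$ whose metric ultraproduct, over every ultrafilter, is isometrically isomorphic to $G$.

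If $H_n=\Sym(n)$ and $G$ has diameter at most $1$, these metrics can be chosen of diameter at most $1$.
\end{thm}

Metric ultraproducts are always Ra\v{\i}kov complete. Thus the separable metric ultraproducts of finite groups are exactly the Polish groups. The theorem fails for complete groups in every uncountable density (Example \ref{ex}). Embeddings, however, exist well beyond the separable case. We write $\cont=2^{\aleph_0}$.

\begin{thm}\label{main2}
Every lawless sequence of finite groups carries left-invariant metrics whose metric ultraproducts $\GG_\UU$ have the following properties. Below, $G$ ranges over topological groups with a compatible left-invariant metric.
\begin{enumerate}[(1)]
\item If $G$ has density at most $\aleph_1$, then it embeds isometrically into $\GG_\UU$ for every ultrafilter $\UU$.
\item $G$ embeds isometrically into $\GG_\UU$ for some $\UU$ if and only if its density is at most $\cont$.
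\item If $2^{<\cont}=\cont$, then a single $\GG_\UU$ contains isometrically all $G$ of density at most $\cont$. It is consistent with ZFC that no metric ultraproduct of finite groups does.
\end{enumerate}
\end{thm}

Lawlessness is necessary in both theorems. A law of infinitely many $H_n$ passes to the ultraproduct over a suitable ultrafilter, which then has no non-abelian free subgroup.

We also sharpen the finitary form of Doucha's result. In \cite[Theorem 3.2]{Do}, an element whose conjugation has modulus of continuity $\Gamma$ is approximated by elements with modulus $2\Gamma+\eps\,\mathrm{id}$. Theorem \ref{approx} gives $\Gamma+\eps\,\mathrm{id}$, and the remaining error term cannot be removed.

Several ideas come from \cite{Do}. As there, we lift the metric to a free group and then pass to finite groups. Two examples presented there as pathologies are the starting point for Theorem \ref{main1}: rescaled free groups have trivial ultraproduct, and $S_\infty$ is its own ultrapower (\cite[Lemmas 2.5 and 2.6]{Do}). We show that such a collapse can be arranged to leave exactly a given group.

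\section{Definitions and preliminaries}
\subsection{Normed groups}
We follow the terminology of \cite{Do}. A \emph{seminorm} on a group $G$ is a function $\lambda:G\to[0,\infty)$ with $\lambda(1)=0$, $\lambda(x^{-1})=\lambda(x)$ and $\lambda(xy)\leq\lambda(x)+\lambda(y)$. It is a \emph{norm} if it vanishes only at $1$. Norms correspond to left-invariant metrics through $d(x,y)=\lambda(x^{-1}y)$. The \emph{minimal modulus of continuity} of $g\in G$ is the non-decreasing function
$$\Gamma_g^G(r)=\max\bigl\{r,\ \sup\{\lambda(g^{\iota}hg^{-\iota}):\lambda(h)\leq r,\ \iota=\pm1\}\bigr\}.$$
The metric $d$ defines a group topology exactly when $\lim_{r\to0}\Gamma_g^G(r)=0$ for all $g$. In that case $(G,\lambda)$ is a \emph{normed topological group}.

\subsection{Completeness}
The topology of a normed topological group is also induced by
$$\bar d(x,y)=\lambda(x^{-1}y)+\lambda(xy^{-1}).$$
The group is \emph{Ra\v{\i}kov complete} if $\bar d$ is complete. It is Polish if and only if it is separable and Ra\v{\i}kov complete (see \cite[Section 1.2]{BK}). Norm-preserving homomorphisms are isometries for $\bar d$, which gives the following.

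\begin{fact}\label{extend}
Let $G$ and $K$ be normed topological groups, with $K$ Ra\v{\i}kov complete. Every isometric homomorphism from a dense subgroup of $G$ into $K$ extends to one on $G$. Every isometric homomorphism $K\to G$ has closed image.
\end{fact}

\subsection{Free groups and laws}
The letter $P$ always denotes a free group with a countably infinite basis, enumerated in some way as $s_1,s_2,\ldots$. We give $s_i^{\pm1}$ length $i$, and let $|w|$ be the sum of the lengths of the letters in the reduced word $w$. Each set $\{w:|w|\leq\ell\}$ is finite.

\begin{lem}\label{laws}
If $(H_n)_n$ is lawless and $E\subseteq P$ is finite, then for all large $n$ some homomorphism $P\to H_n$ is injective on $E$.
\end{lem}
\begin{proof}
Two non-trivial normal subgroups of $P$ intersect non-trivially, since otherwise $P$ would contain $\Int^2$. Hence some $w\neq1$ lies in the normal closure of $x^{-1}y$ for all distinct $x,y\in E$. For large $n$ there is a homomorphism $P\to H_n$ that does not kill $w$, and it is injective on $E$.
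\end{proof}

\section{Metric ultraproducts of normed groups}
\subsection{The ultraproduct and the normalizer of null sequences}
Let $(K_n,\sigma_n)_n$ be normed groups and let $\UU$ be an ultrafilter. ``For most $n$'' means for all $n$ in some member of $\UU$. For $g=(g_n)_n\in\prod_nK_n$ put $\|g\|=\lim_\UU\sigma_n(g_n)\in[0,\infty]$. We call $g$ \emph{bounded} if $\|g\|<\infty$ and \emph{null} if $\|g\|=0$. The null sequences form a subgroup $\NN$.

Following \cite[Definition 2.1]{Do}, a bounded sequence $g$ is \emph{continuous} if for every $\eps>0$ there is $\delta>0$ such that, for most $n$,
\begin{equation}\label{cont}
\sigma_n(g_n^{\iota}hg_n^{-\iota})<\eps\quad\text{whenever }h\in K_n,\ \sigma_n(h)\leq\delta,\ \iota=\pm1.
\end{equation}

\begin{lem}\label{normalizer}
A bounded sequence is continuous if and only if it normalizes $\NN$.
\end{lem}
\begin{proof}
A continuous sequence clearly normalizes $\NN$. Suppose that continuity of $g$ fails for some $\eps$. Let $\delta_n\in[0,\infty]$ be the infimum of $\sigma_n(h)$ over those $h$ with $\max_\iota\sigma_n(g_n^\iota hg_n^{-\iota})\geq\eps$. Then $\lim_\UU\delta_n=0$. For most $n$ we can choose such an $h=h_n$ with $\sigma_n(h_n)\leq\delta_n+1/n$. This gives a null sequence whose conjugate by $g$ or by $g^{-1}$ is not null.
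\end{proof}

So the continuous sequences form a group $\CC$ in which $\NN$ is normal. The \emph{metric ultraproduct} is $\CC/\NN$ with the norm $\|\cdot\|$. It is a normed topological group by \eqref{cont}. In \cite{Do}, boundedness means $\sup_n\sigma_n(g_n)<\infty$. This gives the same quotient, because sequences that agree for most $n$ are equal modulo $\NN$.

The next lemma is \cite[Lemma 2.4]{Do}. We include its short proof.

\begin{lem}\label{complete}
Every metric ultraproduct is Ra\v{\i}kov complete.
\end{lem}
\begin{proof}
Let $g^j\in\CC$ satisfy $\bar d(g^j,g^{j+1})<2^{-j}$. Choose $I_1\supseteq I_2\supseteq\ldots$ in $\UU$, with empty intersection, so that $\bar d(g^j_n,g^{j+1}_n)<2^{-j}$ for $n\in I_j$. Put $g_n=g_n^j$ for $n\in I_j\setminus I_{j+1}$ and $g_n=1$ for $n\notin I_1$. Then $\lim_\UU\bar d(g_n,g^j_n)\leq2^{1-j}$. For $z\in\NN$, $\iota=\pm1$ and every $j$ we get
$$\|g^\iota zg^{-\iota}\|\leq 2^{2-j}+\|(g^j)^\iota z(g^j)^{-\iota}\|=2^{2-j}.$$
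Hence $g\in\CC$, and $g$ is the required limit.
\end{proof}

\subsection{Changing the underlying groups}
\begin{lem}\label{push}
Let $(K_n,\sigma_n)$ be normed groups and let $k_n>0$ tend to infinity. Let $\theta_n:K_n\to H_n$ be homomorphisms that are injective on $B_n=\{w:\sigma_n(w)<k_n\}$. Define
$$\rho_n(\theta_n(w))=\sigma_n(w)\text{ for }w\in B_n,\qquad\rho_n=k_n\text{ on }H_n\setminus\theta_n(B_n).$$
Then $\rho_n$ is a norm with $\rho_n\leq k_n$ and $\rho_n\circ\theta_n\leq\sigma_n$. Over every ultrafilter, the maps $\theta_n$ induce an isometric isomorphism between the metric ultraproducts of $(K_n,\sigma_n)_n$ and $(H_n,\rho_n)_n$.
\end{lem}
\begin{proof}
For the first assertion only subadditivity needs checking. We may assume that $\rho_n(g)+\rho_n(h)<k_n$. Then $g=\theta_n(u)$ and $h=\theta_n(v)$ with $u,v,uv\in B_n$, so $\rho_n(gh)=\sigma_n(uv)\leq\rho_n(g)+\rho_n(h)$.

Identify sequences that agree for most $n$. A bounded sequence has its terms in $B_n$, respectively in $\theta_n(B_n)$, for most $n$. So $(\theta_n)_n$ is an isomorphism between the two groups of bounded sequences, and it preserves $\|\cdot\|$. Now apply Lemma \ref{normalizer}.
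\end{proof}

\subsection{Groups that are not ultraproducts}
\begin{prop}\label{dich}
A non-separable metric ultraproduct contains $\cont$ points whose mutual distances are all equal.
\end{prop}
\begin{proof}
There are $\eps,R>0$ and an uncountable set $Y\subseteq\CC$ whose elements have norms less than $R$ and mutual distances at least $\eps$. Call $x\in K_n$ \emph{$(j,\delta)$-tame} if $\sigma_n(h)\leq\delta$ implies $\sigma_n(x^\iota hx^{-\iota})<1/j$ for $\iota=\pm1$. By the pigeonhole principle there are rationals $\delta_j>0$ and uncountable sets $Y\supseteq Y_1\supseteq Y_2\supseteq\ldots$ such that each $y\in Y_j$ has $(j,\delta_j)$-tame terms for most $n$. Pick distinct $y^j\in Y_j$. By Ramsey's theorem and diagonalization we may pass to a subsequence along which the distances $d(y^i,y^j)$, $i<j$, tend to some $r\geq\eps$ as $i\to\infty$.

Let $I_k$ be the set of $n\geq k$ for which $K_n$ contains elements $x_{n,s}$, $s\in\{0,1\}^k$, that have norms less than $R$, are $(j,\delta_j)$-tame for all $j\leq k$, and have mutual distances within $1/k$ of $r$. These sets decrease, and they belong to $\UU$ by the previous paragraph. For $\xi\in\{0,1\}^\Nat$ put $x^\xi_n=x_{n,\xi\restriction k}$ if $n\in I_k\setminus I_{k+1}$, and $x_n^\xi=1$ if $n\notin I_1$. The sequences $x^\xi$ are continuous and lie at mutual distance $r$.
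\end{proof}

\begin{example}\label{ex}
Let $G$ be a vector space over $\mathbb{F}_2$ of cardinality $\kappa$, where $\aleph_1\leq\kappa\leq\cont$. Any injection $G\setminus\{0\}\to[1,2]$ defines a complete bi-invariant metric of density $\kappa$ with no three equidistant points. By Proposition \ref{dich}, $G$ is not isometric to any metric ultraproduct. Densities above $\cont$ are excluded as well, since a metric ultraproduct of finite groups has at most $\cont$ elements.
\end{example}

\section{Proofs of the main theorems}
Both theorems come from the following construction, applied to different seminorms.

\begin{constr}\label{constr}
Let $\nu$ be a seminorm on $P$, not necessarily defining a group topology. For integers $k\geq1$ define norms on $P$ by
\begin{equation}\label{sigma}
\eta_k(1)=0,\qquad\eta_k(w)=\frac{k+|w|}{k^2}\quad(w\neq1),\qquad\nu_k=\max\{\nu,\eta_k\}.
\end{equation}
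The ball $\{\nu_k<k\}$ is finite, and it is trivial for $k=1$.

Given a lawless sequence $(H_n)_n$, let $k_n$ be the largest $k\leq n$ for which some homomorphism $P\to H_n$ is injective on $\{\nu_k<k\}$, and fix such a homomorphism $\theta_n$. By Lemma \ref{laws}, $k_n\to\infty$. Lemma \ref{push} provides norms $\rho_n$ on $H_n$ such that $(H_n,\rho_n)_n$ and $(P,\nu_{k_n})_n$ have the same metric ultraproducts.
\end{constr}

Given $k_n\to\infty$ and $\UU$, call a sequence $w$ in $P$ \emph{short} if $\lim_\UU|w_n|/k_n^2=0$. The short sequences form a group containing the constant sequences and the null sequences of $(P,\nu_{k_n})_n$. If $w$ is short, then $\|w\|=\lim_\UU\nu(w_n)$.

\subsection{Realizing a Polish group}\label{realize}
Fix a Polish group $G$ with a compatible norm $\lambda$. Let $D=\{e_1,e_2,\ldots\}$ be a countable dense subgroup, with $e_1=1$ and repetitions allowed. Put $O_m=\{x\in G:\lambda(x)<1/m\}$. The following functions will detect sequences in $G$ that fail to converge.

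\begin{lem}\label{weights}
There are functions $\chi_m:G\to[0,1]$, $m\geq1$, such that:
\begin{enumerate}[(a)]
\item $\chi_m(gx)\leq\chi_m(x)+\lambda(g)$ for all $g,x\in G$;
\item $\chi_m(1)>0$;
\item for every $c>0$, finitely many sets $e_iO_m$ cover $\{x:\chi_m(x)>c\}$;
\item for all $g\in D$ and $\eps>0$ there is $\delta>0$ such that, for all $m$ and $x$, $\chi_m(x)<\delta$ implies $\chi_m(gx)\leq\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
With $\inf\emptyset=\infty$, set
$$\psi_{i,m}(x)=\inf\{\lambda(h):hx\notin e_iO_m\},\qquad\chi_m(x)=\sup_i\min\{2^{-i-m},\psi_{i,m}(x)\}.$$
Since $hx=(hg^{-1})gx$, we have $\psi_{i,m}(gx)\leq\psi_{i,m}(x)+\lambda(g)$, which gives (a). Item (b) holds because $\psi_{1,m}(1)\geq1/m$. If $\chi_m(x)>c$, then $\psi_{i,m}(x)>0$ for some $i$ with $2^{-i}>c$, and so $x\in e_iO_m$. This proves (c).

For (d), define $i'$ by $e_{i'}=g^{-1}e_i$. Only finitely many pairs $(i,m)$ satisfy $2^{-i-m}>\eps$. Choose $\delta>0$ below $2^{-i'-m}$ for all these pairs, and so small that $\lambda(h)<\delta$ implies $\lambda(ghg^{-1})<\eps$. Suppose that $\chi_m(gx)>\eps$. Then $\psi_{i,m}(gx)>\eps$ for one of these pairs. Whenever $\lambda(h)<\delta$ we have $ghx=(ghg^{-1})gx\in e_iO_m$, that is, $hx\in e_{i'}O_m$. Thus $\psi_{i',m}(x)\geq\delta$, and $\chi_m(x)\geq\delta$.
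\end{proof}

\begin{constr}\label{nu}
Let $A$ be the free group on $a_1,a_2,\ldots$, and let $\pi:A\to D$ be an epimorphism with $\pi(a_1)=\pi(a_2)=1$. Let $P$ be free on the $a_i$ together with new letters $t_1,t_2,\ldots$. Then $P=V\rtimes A$, where $V$ is free with basis
$$X=\{ut_mu^{-1}:u\in A,\ m\geq1\}.$$
The group $A$ acts freely on $X$ by conjugation.

Give the letter $ut_mu^{-1}$ the weight $\chi_m(\pi(u))$. For $v\in V$, let $\chi(v)$ be the largest weight of a letter in the reduced $X$-word for $v$, with $\chi(1)=0$. Then $\chi(v^{-1})=\chi(v)$ and, using Lemma \ref{weights}(a),
$$\chi(vv')\leq\max\{\chi(v),\chi(v')\},\qquad\chi(uvu^{-1})\leq\chi(v)+\lambda(\pi(u))$$
for $v,v'\in V$ and $u\in A$. Put
$$\mu(vu)=\max\{\chi(v),\lambda(\pi(u))\},\qquad\nu(w)=\max\{\mu(w),\mu(w^{-1})\}.$$
The identity $vu\cdot v'u'=v(uv'u^{-1})\cdot uu'$ and the two inequalities show that $\mu$ is subadditive. So $\nu$ is a seminorm. It equals $\chi$ on $V$ and $\lambda\circ\pi$ on $A$.
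\end{constr}

The first part of Theorem \ref{main1} follows from Construction \ref{constr} and the next proposition.

\begin{prop}\label{key}
Let $\nu$ be as in Construction \ref{nu}, let $k_n\to\infty$ and let $\UU$ be any ultrafilter. Then every continuous sequence in $(P,\nu_{k_n})_n$ is short, and the metric ultraproduct is isometrically isomorphic to $(G,\lambda)$.
\end{prop}
\begin{proof}
Let $w$ be a continuous sequence. Write $w_n=v_nu_n$ with $v_n\in V$ and $u_n\in A$.

\medskip\noindent{\bf Step 1.} \emph{The sequences $w$, $u$ and $v$ are short.}
Choose $z_n\in\{a_1,a_2\}$ so that the reduced word $w_n$ does not end in $z_n^{\pm1}$. The sequence $z$ is null, hence so is $wzw^{-1}$. There is no cancellation in $w_nz_nw_n^{-1}$, so its length is at least $2|w_n|$. Thus $w$ is short. The word $u_n$ is obtained from $w_n$ by deleting the letters $t_m^{\pm1}$. Therefore $u$ is short, and so is $v=wu^{-1}$.

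\medskip\noindent{\bf Step 2.} \emph{The sequence $v$ is null.}
Put $c_n=u_na_1u_n^{-1}\in A\setminus\{1\}$. Then
$$w_na_1w_n^{-1}=\bigl(v_n\cdot c_nv_n^{-1}c_n^{-1}\bigr)\,c_n.$$
Conjugation by $c_n$ fixes no letter of $X$. So there is no cancellation between the reduced $X$-words for $v_n$ and $c_nv_n^{-1}c_n^{-1}$, and hence $\chi(v_n)\leq\nu(w_na_1w_n^{-1})$. The right side tends to $0$ along $\UU$, because the constant sequence $a_1$ is null. As $v$ is short, it is null. In particular, $u$ is continuous and $\|u\|=\|w\|$.

\medskip\noindent{\bf Step 3.} \emph{The limit $\lim_\UU\pi(u_n)$ exists in $G$.}
Fix $m$. By Lemma \ref{weights}(b), the constant sequence $t_m$ is not null. Since $u$ normalizes $\NN$, the short sequence $ut_mu^{-1}$ is not null either. This means that
$$\lim_\UU\chi_m(\pi(u_n))>0.$$
By Lemma \ref{weights}(c), there is a single $i$ such that $\pi(u_n)\in e_iO_m$ for most $n$. The same reasoning applies to the continuous sequence $u^{-1}$. So $\bar d(\pi(u_n),\pi(u_{n'}))<4/m$ for all $n,n'$ in some member of $\UU$. Since $m$ is arbitrary and $\bar d$ is complete, the limit exists.

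\medskip\noindent{\bf Step 4.} \emph{The isomorphism.}
Define $\Theta:\CC\to G$ by $\Theta(w)=\lim_\UU\pi(u_n)$. It is a homomorphism, and
$$\lambda(\Theta(w))=\lim_\UU\nu(u_n)=\|u\|=\|w\|.$$
So it induces an isometric embedding of $\CC/\NN$ into $G$. The image is closed by Lemma \ref{complete} and Fact \ref{extend}.

It remains to see that the image contains $D$. For this we check that every constant sequence $b\in A$ is continuous. Let $z$ be null and write $z_n=v'_nu'_n$ with $v'_n\in V$, $u'_n\in A$. Then $\chi(v_n')$ and $\lambda(\pi(u_n'))$ tend to $0$ along $\UU$. The sequence $bzb^{-1}$ is short, and
$$\nu(bz_nb^{-1})\leq\chi(bv_n'b^{-1})+\lambda(\pi(bu_n'b^{-1})).$$
The first term tends to $0$ by Lemma \ref{weights}(d), and the second because $G$ is a topological group. So $bzb^{-1}$ is null. The same holds for $b^{-1}$, so $b$ normalizes $\NN$.
\end{proof}

\begin{remark}
Rounding $\rho_n$ up to multiples of $1/n$ gives a norm and does not change the ultraproduct. So if we list all finite symmetric groups with all rational-valued norms, this single sequence has every Polish normed group among its metric ultraproducts.
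\end{remark}

\subsection{Bounded norms on symmetric groups}
In Construction \ref{constr}, the elements of $H_n$ outside a small set receive a large norm and do not appear in the ultraproduct. With bounded norms we must show that they are discontinuous. We achieve this by making a self-normalizing subgroup null.

For $n\geq3$ let $n'$ be the largest odd number not exceeding $n$, and identify $\{1,\ldots,n'\}$ with $\Int/n'\Int$. Let $L_n\leq\Sym(n)$ consist of the invertible affine maps $x\mapsto ax+b$, which fix the point $n$ if $n$ is even. For $n\leq2$ let $L_n$ be trivial.

Clearly $L_n$ has at most $n^2$ elements. The fixed points in $\Int/n'\Int$ of a non-trivial element, if there are any, form a coset of a proper subgroup. So such an element fixes at most $n/3+1$ points in all. Moreover, $L_n$ is its own normalizer for $n\geq3$. Indeed, since $n'$ is odd, the commutator subgroup of $L_n$ is the group of translations, and a permutation normalizing the translations is affine.

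Let $P_n=P\ast L_n$. We extend $|\cdot|$ to $P_n$ by giving length $1$ to the non-trivial elements of $L_n$. The next lemma uses the familiar method of exposing trajectories of random permutations (see \cite{BS}). Related results on words with constants are in \cite{ST}.

\begin{lem}\label{random}
For every $\ell\geq1$ and all large $n$ there is a homomorphism $\theta:P_n\to\Sym(n)$ that is the identity on $L_n$ and kills no non-trivial element of length at most $\ell$.
\end{lem}
\begin{proof}
Choose $\theta(s_1),\ldots,\theta(s_\ell)$ independently and uniformly at random, and send the other basis elements to $1$. Fix $w\notin L_n$ with $|w|\leq\ell$, and write
$$w=c_jy_j\cdots c_1y_1c_0,\qquad1\leq j\leq\ell,\quad y_i\in\{s_1^{\pm1},\ldots,s_\ell^{\pm1}\},\quad c_i\in L_n,$$
where $c_i\neq1$ whenever $y_{i+1}=y_i^{-1}$. We reveal values of the random permutations one at a time. A point is \emph{used} once it occurs on either side of a revealed equation $\theta(y)x=x'$.

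Perform $N=\lfloor n/(100\ell)\rfloor$ trials as follows. Choose an unused point $p_0$ and put $p=c_0^{-1}p_0$. In step $i=1,\ldots,j$, reveal $q_i=\theta(y_i)p_{i-1}$ and put $p_i=c_iq_i$. Let $Z_i$ consist of $p$, $p_{i-1}$ and the points used before this step; it has at most $n/50+2$ elements. The step \emph{succeeds} if $q_i,p_i\notin Z_i$ and, in case $c_i\neq1$, also $p_i\neq q_i$. The trial stops at the first failure.

If step $i$ is reached, then $\theta(y_i)p_{i-1}$ has not been revealed before. Indeed, if $i=1$ or $c_{i-1}\neq1$, then $p_{i-1}$ is unused. Otherwise the only revealed equation involving it is $\theta(y_{i-1}^{-1})p_{i-1}=p_{i-2}$, and $y_i\neq y_{i-1}^{-1}$. So, conditionally on the past, $q_i$ is uniform on a set containing all unused points. For large $n$, at most
$$2(n/50+2)+n/3+1\leq n/2$$
values of $q_i$ cause failure, and all other values are unused points. Hence each step succeeds with conditional probability at least $1/2$.

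If all steps of some trial succeed, then $\theta(w)p=p_j\neq p$. So $\theta(w)=1$ with probability at most $(1-2^{-\ell})^N$, which is exponentially small in $n$. There are at most $(2\ell+n^2)^\ell$ elements $w$ to consider, and the union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main1}]
Suppose that $\lambda\leq1$. The seminorm of Construction \ref{nu} then satisfies $\nu\leq1$. Let $r:P_n\to P$ be the retraction killing $L_n$. Define $\eta_k$ and short sequences in $P_n$ by the same formulas as before, and put $\nu'_k=\max\{\nu\circ r,\eta_k\}$.

Elements of $\{\nu_k'<k\}$ have length less than $k^3$. By Lemma \ref{random} there are therefore integers $k_n\to\infty$ and homomorphisms $\theta_n:P_n\to\Sym(n)$ that are the identity on $L_n$ and injective on $B_n=\{\nu'_{k_n}<k_n\}$. Let $\rho_n$ be the norms given by Lemma \ref{push}, and fix $\UU$.

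\begin{claim}
If $h\in\prod_n\Sym(n)$, bounded or not, normalizes the null sequences, then there is a short sequence $w$ with $h_n=\theta_n(w_n)$ for most $n$.
\end{claim}

Every sequence in $\prod_nL_n$ is null. So $\eps_n=\max_{z\in L_n}\rho_n(h_nzh_n^{-1})$ tends to $0$ along $\UU$. Consider $n\geq3$ with $2\eps_n<k_n$, and let
$$M_n=B_n\cap\theta_n^{-1}(h_nL_nh_n^{-1}).$$
Then $\theta_n$ maps $M_n$ bijectively onto $h_nL_nh_n^{-1}$. The elements of $M_n$ have norm at most $\eps_n$, so $M_nM_n\subseteq B_n$. Hence $M_n$ is a subgroup of $P\ast L_n$ of the same order as $L_n$.

A finite subgroup of a free product is conjugate into a factor. Thus $M_n=x_nL_nx_n^{-1}$, and we may assume that the normal form of $x_n$ does not end in a letter from $L_n$. For $z\in L_n\setminus\{1\}$ we get
$$2|x_n|/k_n^2\leq\nu'_{k_n}(x_nzx_n^{-1})\leq\eps_n,$$
so $x$ is short. Finally, $\theta_n(x_n)^{-1}h_n$ normalizes $L_n$, and hence belongs to $L_n$. This proves the claim.

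\medskip
The claim gives $\|h\|=\lim_\UU\nu(r(w_n))\leq1$ for each such $h$. So replacing $\rho_n$ by $\min\{\rho_n,1\}$ changes neither the null sequences, nor their normalizer, nor the norms of its elements. The ultraproduct of $(\Sym(n),\min\{\rho_n,1\})_n$ is thus that of $(P_n,\nu'_{k_n})_n$. The claim also shows that all continuous sequences of the latter are short.

A sequence $z$ in $(P_n,\nu'_{k_n})_n$ is null if and only if it is short and $r(z)$ is null in $(P,\nu_{k_n})_n$. It follows that a short sequence $w$ is continuous if and only if $r(w)$ is, and we have $\|w\|=\|r(w)\|$. Continuous sequences are short on both sides, so $r$ induces an isometric isomorphism of the two ultraproducts. Proposition \ref{key} completes the proof.
\end{proof}

\subsection{Approximation with sharp moduli}
Let $(G,\lambda)$ and $(H,\rho)$ be normed groups and let $F\subseteq G$. As in \cite{Do}, a map $\phi:F\to H$ is an \emph{$\eps$-homomorphism} if $|\rho(\phi(f))-\lambda(f)|<\eps$ for $f\in F$, and $\rho(\phi(fg)^{-1}\phi(f)\phi(g))<\eps$ whenever $f,g,fg\in F$.

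\begin{thm}\label{approx}
Every lawless sequence $(H_n)_n$ of finite groups carries norms $\rho_n$ with the following property. Given a normed topological group $(G,\lambda)$, a finite set $F\subseteq G$ and $\eps>0$, for all large $n$ there is an $\eps$-homomorphism $\phi:F\to H_n$ such that
$$\Gamma^{H_n}_{\phi(f)}\leq\Gamma_f^G+\eps\,\mathrm{id}\qquad\text{for all }f\in F.$$
\end{thm}
\begin{proof}
Enumerate as $(Q_j,\tau_j)_j$ all finitely generated free groups with a rational-valued norm that is constant outside a finite set. Let $P$ be the free product of the $Q_j$, with retractions $r_j:P\to Q_j$. Put $\nu=\max_j\tau_j\circ r_j$. This is a seminorm extending every $\tau_j$. Let $k_n$, $\theta_n$ and $\rho_n$ be given by Construction \ref{constr}.

Now fix $G$, $F$ and $\eps$, and write $\Omega_f=\Gamma_f^G+\eps\,\mathrm{id}$. Let $Q$ be the free group on $\{x_f:f\in F\}$, with its usual word length $l$, and define $\pi:Q\to G$ by $\pi(x_f)=f$. Choose positive rationals $\alpha,\beta,R$ with
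$$\alpha+3\beta<\eps,\qquad2\beta\leq\eps\alpha,\qquad R>\lambda(f)\text{ for all }f\in F.$$
Put $\tau(1)=0$ and, for $w\neq1$,
$$\tau(w)=\min\bigl\{R,\ \max\{\beta\lceil\lambda(\pi(w))/\beta\rceil,\ \alpha+\beta\,l(w)\}\bigr\}.$$
Rounding up, taking maxima and truncating all preserve subadditivity. So $\tau$ is a norm, and we may identify $(Q,\tau)$ with some $(Q_j,\tau_j)$.

We have $|\tau(x_f)-\lambda(f)|<\eps$, and $\tau(x_{fg}^{-1}x_fx_g)\leq\alpha+3\beta<\eps$ whenever $f,g,fg\in F$. Also $\rho_n(\theta_n(w))\to\tau(w)$ for each $w\in Q$. Hence $\phi(f)=\theta_n(x_f)$ is an $\eps$-homomorphism for large $n$.

To estimate the moduli, fix $f\in F$ and $\iota=\pm1$, and write $w'=x_f^\iota wx_f^{-\iota}$. We first check that $\tau(w')\leq\Omega_f(\tau(w))$ for $w\in Q$. This is clear if $w=1$ or $\tau(w)=R$. Otherwise $\tau(w)$ is at least $\lambda(\pi(w))$ and at least $\alpha+\beta\,l(w)$, so
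$$\tau(w')\leq\max\{\Gamma_f^G(\tau(w))+\beta,\ \tau(w)+2\beta\}\leq\Gamma_f^G(\tau(w))+\eps\alpha\leq\Omega_f(\tau(w)).$$
Since $r_i(w')=r_i(w)$ for $i\neq j$, it follows that $\nu(w')\leq\Omega_f(\nu(w))$ for all $w\in P$. By \eqref{sigma},
$$\eta_k(w')\leq(1+2|x_f|/k)\,\eta_k(w).$$
Therefore $\nu_{k_n}(w')\leq\Omega_f(\nu_{k_n}(w))$ for all $w\in P$, as soon as $2|x_f|/k_n\leq\eps$.

Finally, let $h\in H_n$ and $h'=\phi(f)^\iota h\phi(f)^{-\iota}$. If $\rho_n(h)=k_n$, then $\rho_n(h')\leq\rho_n(h)$. Otherwise $h=\theta_n(w)$ with $\rho_n(h)=\nu_{k_n}(w)$, and $\rho_n(h')\leq\nu_{k_n}(w')$. In both cases $\rho_n(h')\leq\Omega_f(\rho_n(h))$.
\end{proof}

\begin{remark}
The term $\eps\,\mathrm{id}$ cannot be dropped, for any choice of finite groups. Let $G=\mathrm{SO}(3)$ with a bi-invariant Riemannian metric, so that $\Gamma_f^G=\mathrm{id}$. If $\Gamma_{\phi(f)}\leq\mathrm{id}$ for all $f\in F$, then the norm is conjugacy-invariant on the group generated by $\phi(F)$. Let $F$ exhaust a countable dense subgroup and let $\eps\to0$. By Fact \ref{extend}, $G$ would embed isometrically into a metric ultraproduct of finite groups with bi-invariant metrics. This contradicts the theorem of \cite{NST} quoted in the introduction.
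\end{remark}

\subsection{Embedding non-separable groups}
\begin{proof}[Proof of Theorem \ref{main2}]
We use the norms of Theorem \ref{approx}. Regard $H_n$ as a first-order structure in the language of groups with a unary predicate ``$\rho(x)<q$'' for each positive rational $q$. Let $M_\UU$ be the classical ultraproduct of these structures.

Let $D$ be a dense subgroup of a normed topological group $(G,\lambda)$. Let $\Sigma_D$ be the following set of formulas in the variables $(x_g)_{g\in D}$, where $g,h\in D$, $\iota=\pm1$, and $p,q$ are positive rationals:
\begin{itemize}
\item $\rho(x_{gh}^{-1}x_gx_h)<q$;
\item $\rho(x_g)<q$ if $\lambda(g)<q$, and its negation if $\lambda(g)>q$;
\item $\forall y\,(\rho(y)<p\rightarrow\rho(x_g^\iota yx_g^{-\iota})<q)$ if $\Gamma_g^G(p)<q$.
\end{itemize}
By Theorem \ref{approx}, each finite subset of $\Sigma_D$ is satisfiable in $H_n$ for all large $n$. So $\Sigma_D$ is consistent with the theory of every $M_\UU$.

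Suppose that $\Sigma_D$ is realized in $M_\UU$. By \L o\'s's theorem, the sequences representing the realization are bounded, and they are continuous because $\Gamma^G_g(p)\to0$ as $p\to0$. They define an isometric homomorphism $D\to\GG_\UU$, which extends to $G$ by Lemma \ref{complete} and Fact \ref{extend}. To embed $G$ it is thus enough to realize $\Sigma_D$.

\medskip\noindent{\bf Part (1).}
The language is countable, so $M_\UU$ is $\aleph_1$-saturated (\cite[Theorem 6.1.1]{CK}). Take $|D|\leq\aleph_1$ and extend $\Sigma_D$ to a complete type of the theory of $M_\UU$. Order the variables in type at most $\omega_1$ and realize them one at a time. This is possible because each stage involves only countably many parameters.

\medskip\noindent{\bf Part (2).}
The condition is necessary since $|\GG_\UU|\leq\cont$. Sufficiency follows from the next claim, which adapts the classical construction of independent families of functions (see \cite{EK}).

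\begin{claim}\label{indep}
Let $\Sigma$ be a set of formulas in at most $\cont$ variables, each finite subset of which is satisfiable in infinitely many $H_n$. Then $\Sigma$ is realized in $M_\UU$ for some $\UU$.
\end{claim}

Index the variables by $\xi\in\{0,1\}^\Nat$. Consider the pairs $(k,\Phi)$, where $\Phi$ is a formula in variables indexed by $\{0,1\}^k$ that is satisfiable in infinitely many $H_n$. There are countably many such pairs. So we can choose pairwise disjoint infinite sets $I_{k,\Phi}\subseteq\Nat$ such that, for $n\in I_{k,\Phi}$, some tuple $(h_{n,s})_{s\in\{0,1\}^k}$ satisfies $\Phi$ in $H_n$. Put $h_n^\xi=h_{n,\xi\restriction k}$ for $n\in I_{k,\Phi}$, and $h_n^\xi=1$ for the remaining $n$.

For finite $\Sigma'\subseteq\Sigma$, let $I(\Sigma')$ be the set of $n$ such that $(h^\xi_n)_\xi$ satisfies $\Sigma'$. Choose $k$ so that the indices occurring in $\Sigma'$ have distinct restrictions to length $k$. Let $\Phi$ be the conjunction of $\Sigma'$ with each index $\xi$ replaced by $\xi\restriction k$. Then $I(\Sigma')\supseteq I_{k,\Phi}$. The sets $I(\Sigma')$ are thus infinite and closed under finite intersections. Any non-principal ultrafilter containing them proves the claim.

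\medskip\noindent{\bf Part (3).}
Assume that $2^{<\cont}=\cont$, and let $T$ be the theory of any one $M_\UU$. Under this assumption $T$ has a special model $M$ of cardinality $\cont$, and every model of $T$ of cardinality at most $\cont$ embeds elementarily into $M$ (\cite[Section 5.1]{CK}). So $M$ realizes every $\Sigma_D$ with $|D|\leq\cont$. Apply Claim \ref{indep} to the complete type of an enumeration of $M$. We obtain $\UU$ such that $M$ embeds elementarily into $M_\UU$, and this ultrafilter is as required.

For the other direction it suffices to find a model of ZFC in which no group of cardinality at most $\cont$ contains all abstract groups of cardinality $\cont$. Indeed, every group carries the discrete norm. We adapt the standard forcing argument against universal graphs (see \cite{Sh} and the appendix of \cite{KS}).

Over a model $W$ of GCH, force with the product of two posets. The first adds $\aleph_2$ Cohen reals. The second adds subsets $S_\beta\subseteq\omega_1$, $\beta<\omega_3$, by countable conditions. The product has the $\aleph_2$-chain condition, preserves cardinals and forces $\cont=\aleph_2$ (see \cite[Chapters VII and VIII]{Ku}). For $J\subseteq\omega_3$ in $W$, let $W_J$ be the extension by the Cohen reals and $(S_\beta)_{\beta\in J}$. By genericity, $S_\beta\notin W_J$ for $\beta\notin J$. By the chain condition, for $i=1,2$, every function from $\omega_i$ to the ordinals lies in some $W_J$ with $|J|\leq\aleph_i$.

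In the full extension, let $K$ be a group whose underlying set is an ordinal at most $\omega_2$. Then $K\in W_J$ for some $J$ with $|J|\leq\aleph_2$. Choose $J'\subseteq\omega_3\setminus J$ of cardinality $\aleph_2$, and consider
$$E=\bigl\langle x_\alpha\ (\alpha<\omega_1),\ y_\beta\ (\beta\in J')\ \big|\ [x_\alpha,y_\beta]=1\text{ for }\alpha\in S_\beta\bigr\rangle.$$
This group has cardinality $\cont$. If $\alpha\notin S_\beta$, then $x_\alpha$ and $y_\beta$ do not commute, as one sees by killing all other generators.

Suppose that $f:E\to K$ is an embedding. The sequence $(f(x_\alpha))_{\alpha<\omega_1}$ lies in some $W_{J''}$ with $|J''|\leq\aleph_1$. Take $\beta\in J'\setminus J''$. Since $f(y_\beta)$ is an ordinal, the set
$$S_\beta=\{\alpha<\omega_1:f(x_\alpha)\text{ commutes with }f(y_\beta)\text{ in }K\}$$
belongs to $W_{J\cup J''}$. This is a contradiction, because $\beta\notin J\cup J''$.
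\end{proof}

We end with a question. The bound on the diameters in Theorem \ref{main1} was proved only for symmetric groups, using a proper self-normalizing subgroup. Finite $p$-groups have no such subgroups.

\begin{question}
Let $(H_n)_n$ be any lawless sequence of finite groups. Is every Polish normed group of diameter at most $1$ a metric ultraproduct of the groups $H_n$ with norms bounded by $1$?
\end{question}

\end{document}
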